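\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\dep}{\operatorname{depth}}

\title{Hitting long cycles in graphs without two disjoint long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2007, Birmel\'e, Bondy and Reed conjectured that every graph without two vertex-disjoint cycles of length at least $\ell$ has a set of at most $\ell$ vertices meeting all cycles of length at least $\ell$. We prove this conjecture for all sufficiently large $\ell$. The bound is best possible, and improves on $3\ell/2+7/2$ from [Ma and Zu, \emph{arXiv:2112.14065}]. The result follows from a lemma stating that a smallest counterexample is bipartite and cannot be disconnected by deleting a few paths of total order slightly below $\ell$. The proof adapts a separator argument for longest cycles due to Groenland, Longbrake, Steiner, Turcotte and Yepremyan, and combines it with a construction of cycles of prescribed length and with random sampling.
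\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Erd\H{o}s and P\'osa~\cite{EP} says that a graph has either $k$ disjoint\footnote{Graphs are finite and simple, and disjoint always means vertex-disjoint.} cycles or a set of $O(k\log k)$ vertices meeting every cycle. One of its most studied extensions concerns cycles above a given length. Fix an integer $\ell\ge3$ and call a cycle \emph{long} if its length is at least $\ell$. A \emph{transversal} of a graph $G$ is a set of vertices meeting every long cycle, and $\tau(G)$ denotes the minimum size of a transversal. Sharpening a result of Thomassen~\cite{Tho}, Birmel\'e, Bondy and Reed~\cite{BBR} proved that $\tau(G)=O(\ell k^2)$ if $G$ does not have $k$ disjoint long cycles. Fiorini and Herinckx~\cite{FH} reduced this to $O(\ell k\log k)$, and Mousset, Noever, \v{S}kori\'c and Weissenberger~\cite{MNSW} obtained the optimal order $O(\ell k+k\log k)$. There are also versions for edge-disjoint cycles~\cite{BHJ} and for cycles that are far apart~\cite{far}.

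The exact bound has been open even for $k=2$, the base case of the problem. The complete graph $K_{2\ell-1}$ has no two disjoint long cycles, and its smallest transversal has size $\ell$. Birmel\'e, Bondy and Reed conjectured that no graph does worse.

\begin{conj}[\cite{BBR}]\label{conj}
For every $\ell\ge3$, every graph $G$ without two disjoint long cycles satisfies $\tau(G)\le\ell$.
\end{conj}

The case $\ell=3$ follows from a theorem of Lov\'asz~\cite{Lov} from 1965, and the cases $\ell\in\{4,5\}$ are due to Birmel\'e~\cite{BirT}. For general $\ell$, the bound $2\ell+3$ was proved in~\cite{BBR}. Meierling, Rautenbach and Sasse~\cite{MRS} improved it to $5\ell/3+29/2$, and Ma and Zu~\cite{MZu} to $3\ell/2+7/2$, which is the best previous bound that we know of. Our main result settles the conjecture for all but finitely many $\ell$.

\begin{thm}\label{thm:main}
There is an $\ell_0$ such that for all $\ell\ge\ell_0$, every graph without two disjoint cycles of length at least $\ell$ has a set of at most $\ell$ vertices meeting all cycles of length at least $\ell$.
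\end{thm}

We do not compute $\ell_0$, and the conjecture remains open for $6\le\ell<\ell_0$.

Theorem~\ref{thm:main} is deduced from the key lemma below. A \emph{linear forest} is a subgraph whose components are paths, where single vertices count as paths. We call it \emph{small} if it has at most $\ell^{1/7}$ components and at most $0.999\ell$ vertices.

\begin{lem}\label{lem:key}
Let $\ell$ be sufficiently large, and let $G$ be a counterexample to Conjecture~\ref{conj} for this $\ell$ with the fewest vertices. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G-V(Q)$ is connected for every small linear forest $Q$;
\item every small linear forest is contained in a cycle of length $\ell+1$;
\item $G$ is bipartite.
\end{enumerate}
\end{lem}

The proof of this lemma occupies Sections~\ref{sec:cheap} and~\ref{sec:key}. It starts from the idea that Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY} applied to longest cycles. If the cycles of a family pairwise intersect, then a small separator between two suitable subgraphs gives a small transversal. If there is no small separator, then Menger's theorem gives many disjoint connecting paths. These contain an unavoidable ordered pattern, which can be covered by a few cycles, one of which is too long. The bounds of~\cite{GLSTY} on longest cycles have since been improved considerably~\cite{NSTW,MNZ,MZh}. We apply the idea to two distant segments of a shortest path, and conclude that deleting a shortest path decreases $\tau$ by only $o(\ell)$. This lets us assemble cycles while controlling their effect on $\tau$.

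Several other ingredients have precedents. Menger's theorem is applied to segments of a shortest long cycle in~\cite{BBR,MZu}, and Norin, Steiner, Thomass\'e and Wollan~\cite{NSTW} exploit that paths between distant segments of a geodetic cycle are long. Growing a path one vertex at a time is a depth-first search argument in the spirit of Birmel\'e~\cite{Bir}. To tune cycle lengths we use chains of cycles, similar to the adjusters of Liu and Montgomery~\cite{LM}. Lemma~\ref{lem:sample} is a weak form of the sampling results of Censor-Hillel, Ghaffari and Kuhn~\cite{CGK}, and its proof follows their method.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Here we derive Theorem~\ref{thm:main} from Lemma~\ref{lem:key}. Throughout the paper, $\ell$ is sufficiently large and $G$ is as in Lemma~\ref{lem:key}. We often identify a subgraph with its vertex set, so $|P|$ is the number of vertices of $P$. The set of internal vertices of a path $P$ is denoted by $P^\circ$. The \emph{ends} of a linear forest $Q$ are its vertices of degree at most one, and $\comp(Q)$ is its number of components.

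Put $n=|G|$ and $m=\lfloor\ell^{1/7}\rfloor$. By Lemma~\ref{lem:key}(i), $G$ is $m$-connected. Since $G-Q$ contains a long cycle for every small $Q$, we also have the following.

\begin{obs}\label{obs:nbr}
If $Q$ is a small linear forest, then every vertex outside $Q$ and every end of $Q$ has a neighbour outside $Q$.
\end{obs}

For an end $v$, this follows by considering $Q-v$. We first show that $G$ is not too large.

\begin{lem}\label{lem:order}
No two vertices of $G$ are joined by $6\ell$ internally disjoint paths of length at least two. Moreover, $n\le\ell^{15}$.
\end{lem}

\begin{proof}
Suppose that $x$ and $y$ are joined by $6\ell$ such paths, and let $P$ be a shortest of them. We claim that some long cycle $D$ of $G-x-y$ meets at least $4\ell$ of the paths. If $P$ has length at least $\ell/2$, then any two of the paths form a long cycle, so every long cycle of $G-x-y$ will do. Otherwise $P$ lies on a cycle $C$ of length $\ell+1$. Choose $v\in P^\circ$ and a long cycle $D$ avoiding the $\ell$ vertices of $C-v$. At least $4\ell$ of the paths have no internal vertex on $C$. Each of these forms a long cycle with $C-P^\circ$, and so meets $D$. This proves the claim.

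Follow $2\ell$ of these paths from $x$, and $2\ell$ others from $y$, until they first hit $D$. This gives two disjoint fans. Walk along $D$ until $\ell$ ends of one fan have been passed. The rest of $D$ contains at least $\ell$ ends of the other fan. The two arcs of $D$ and the two fans yield two disjoint long cycles, a contradiction.

Next, every path of $G$ has fewer than $8\ell^2$ vertices. Otherwise take four disjoint paths with $2\ell^2$ vertices each, and a cycle $C$ of length $\ell+1$ through their eight ends. Each of the four contains a subpath of length at least $\ell$ that meets $C$ exactly in its ends. If two of these subpaths do not cross with respect to $C$, they lie on two disjoint long cycles. Otherwise their ends occur on $C$ in the order $a_1,\dots,a_4,b_1,\dots,b_4$, with $a_i$ joined to $b_i$. Then the first two subpaths lie on one cycle, and the last two on a disjoint one. Both cases are impossible.

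Now fix a cycle $C$ of length $\ell+1$ and a depth-first search forest of $G-C$. As $G-C$ has no long cycle, each of its edges joins a vertex to an ancestor fewer than $\ell$ levels above. Let $T_b$ be the subtree consisting of $b$ and its descendants. Call $b$ \emph{heavy} if $T_b$ has at least two neighbours on $C$, and \emph{light} otherwise. The heavy vertices without heavy children have disjoint subtrees, so by the first assertion there are at most $6\ell\binom{\ell+1}2$ of them. Each has fewer than $8\ell^2$ ancestors. Hence the set $W$ consisting of $C$ and all heavy vertices has size at most $\ell^6$.

Let $b$ be a light vertex of depth $j$. Its proper ancestors at most $0.99\ell$ levels above it, together with the possible neighbour of $T_b$ on $C$, form a small linear forest. This forest does not separate $T_b$ from the rest of $C$. So there is an edge $uv$ where $v\in T_b$ and $u$ is an ancestor of $b$, with
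\[
\dep(u)<j-0.99\ell\qquad\text{and hence}\qquad \dep(v)<j+0.01\ell .
\]
Suppose that $b$ has a descendant $b'$ of depth $j+\lceil0.7\ell\rceil$. Then $b'$ is light too, and the corresponding edge $u'v'$ satisfies $j-0.3\ell<\dep(u')<j$. The tree paths from $u$ to $u'$ and from $v$ to $v'$ are disjoint, and both have length at least $0.69\ell$. With $uv$ and $u'v'$ they form a long cycle in $G-C$, a contradiction.

It follows that the light ancestors of a light leaf form a path with at most $\lceil0.7\ell\rceil$ vertices. By Observation~\ref{obs:nbr}, every light leaf has at least two neighbours in $W$. So there are at most $6\ell\binom{|W|}2\le3\ell^{13}$ light leaves, and $n\le\ell^6+3\ell^{14}\le\ell^{15}$.
\end{proof}

This bound on $n$ allows us to set aside a random set of vertices for making connections. Put $p=10^{-4}$ and $k=\lceil\ell^{0.05}\rceil$.

\begin{lem}\label{lem:sample}
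There is a set $X\subseteq V(G)$ such that $X$ contains $3k$ disjoint connected dominating sets of $G$, every vertex has at most a $2p$-fraction of its neighbours in $X$, and $G-X$ has a matching of size at least $1.49\ell$.
\end{lem}

\begin{proof}
Deleting all but $\lceil\ell/2\rceil-1$ vertices of a vertex cover destroys all long cycles. As $\tau(G)>\ell$, every vertex cover has size at least $3\ell/2$. Since $G$ is bipartite, K\H{o}nig's theorem gives a matching of size at least $3\ell/2$. Put each vertex into $X$ independently with probability $p$. By Chernoff's inequality and Lemma~\ref{lem:order}, the last two properties hold with probability $1-o(1)$.

Let $r=\lceil\log_2n\rceil$, and split $X$ uniformly at random into classes $X_{i,j}$ with $1\le i\le3k$ and $0\le j\le r$. A vertex lies in a given class with probability $p'\ge\ell^{-0.06}$. Fix $i$. The set $X_{i,0}$ fails to be dominating with probability at most $ne^{-p'm}$.

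Suppose that $S=X_{i,0}\cup\dots\cup X_{i,j}$ has been revealed and is dominating, and let $K\ne S$ be a component of $G[S]$. There are $m$ internally disjoint paths from $K$ to $S\setminus K$ with interiors outside $S$. Every internal vertex has a neighbour in $K$ or in $S\setminus K$. So each interior contains one vertex, or two adjacent vertices, joining $K$ to another component. The probability that $X_{i,j+1}$ contains none of these $m$ disjoint sets is at most $e^{-p'^2m}\le e^{-\ell^{0.02}}$. By a union bound, with probability $1-o(1)$ each new class at least halves the number of components, for every $i$, until only one is left. Then the sets $\bigcup_jX_{i,j}$ are as required.
\end{proof}

Fix such a set $X$ and put $\lambda=\ell^{0.96}$. Call a linear forest $F$ in a graph \emph{optimal} if it maximises $|F|-\lambda\comp(F)$.

\begin{lem}\label{lem:forest}
Suppose that $X'\subseteq V(G)$ contains $k$ disjoint connected dominating sets of $G$, and let $F$ be optimal in $G-X'$. Then $|F|<2\ell$ and $\comp(F)\le2\ell/\lambda$, and every set $W$ of vertices of $G-X'-F$ spans at most $\lambda|W|/2$ edges.
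\end{lem}

\begin{proof}
Every component of $F$ has at least $\lambda$ vertices. So if $|F|\ge2\ell$, then $F$ contains two disjoint linear forests with $\ell$ vertices each and at most $k$ components in total. Join the components of each of them cyclically, using a different dominating set for each connection. This gives two disjoint long cycles. Hence $|F|<2\ell$ and $\comp(F)\le 2\ell/\lambda$. By optimality, $G-X'-F$ has no path with more than $\lambda$ vertices, so the last assertion is the Erd\H{o}s--Gallai theorem~\cite{EG}.
\end{proof}

Apply this lemma to three disjoint subsets of $X$, and let $F^*$ be the union of the vertex sets of the three forests. Every edge of $G$ avoids one of the three subsets. Therefore
\begin{equation}\label{eq:sparse}
|F^*|<6\ell\qquad\text{and}\qquad e(G[W])\le\bigl(2\lambda+|W\cap F^*|\bigr)|W|\quad\text{for all }W\subseteq V(G).
\end{equation}

We now show that $G$ is dense. The reason is that the neighbourhood of a vertex of low degree could be covered by a small linear forest.

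\begin{lem}\label{lem:dense}
We have $\delta(G)\ge0.498\ell$ and $n=O(\ell)$.
\end{lem}

\begin{proof}
Let $\mu=\lceil\ell^{0.11}\rceil$. To \emph{$j$-gather} a set $N$ in a graph $H$, start with the empty forest and repeat the following until $N$ is covered. Add an uncovered vertex of $N$ as a new component. If there are now $\mu+1$ components, join ends of two different components by a path of $H$ with at most $j$ internal vertices, all outside the forest. If there is no such path, the procedure is \emph{stuck} and stops. The forest always has at most $\mu+1$ components and at most $(j+1)|N|$ vertices, and its ends lie in $N$.

Let $d=\ell^{0.98}$. We first claim that
\begin{equation}\label{eq:robust}
\delta(G-Q)\ge d\quad\text{for every linear forest $Q$ with $\comp(Q)\le m/2$ and $|Q|\le0.998\ell$.}
\end{equation}
Suppose that $Q_0$ is a counterexample, and that $v_0$ has degree less than $d$ in $G-Q_0$. Put $r_i=10^6-1502i$. For $i\le151$ we find a linear forest $Q_i$ and a vertex $v_i$ of degree less than $d$ in $G-Q_i$, such that the ball $B_i$ of radius $r_i$ around $v_i$ in $G-Q_i$ has at most $\ell^{15-i/10}$ vertices. This holds for $i=0$ and is absurd for $i=151$. Each step will add $O(d)$ vertices and $O(\mu)$ components, so all forests involved are small.

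Given $Q_i$ and $v_i$, we $2r_0$-gather the neighbours of $v_i$ in $G-Q_i-v_i$. By Observation~\ref{obs:nbr}, the procedure gets stuck. Let $Q_{i+1}$ consist of $Q_i$, the resulting forest and $v_i$. For each of the $\mu+1$ components of that forest, choose an end and a neighbour of this end outside $Q_{i+1}$. The balls of radius $r_i-2$ in $G-Q_{i+1}$ around these neighbours lie in $B_i$. They are pairwise disjoint, because the procedure is stuck. So one of them, with centre $u$ say, has at most $3|B_i|/\mu\le\ell^{-0.1}|B_i|$ vertices, and at most $18\ell/\mu\le\lambda$ vertices in $F^*$.

Let $b_j$ be the number of vertices within distance $j$ of $u$ in $G-Q_{i+1}$. If all vertices within distance $1500$ of $u$ had degree at least $d$ in this graph, then \eqref{eq:sparse} would give $db_j/2\le3\lambda b_{j+1}$ for $j\le1500$, and so $b_{1501}>n$. Hence one of them has smaller degree, and we take it as $v_{i+1}$. Then $B_{i+1}$ lies in the chosen ball around $u$. This proves~\eqref{eq:robust}.

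In particular $\delta:=\delta(G)\ge d$. By~\eqref{eq:sparse}, at least half of the vertices outside $F^*$ have at most $8\lambda$ neighbours outside $F^*$, and so at least $\delta/2$ neighbours in $F^*$. By Lemma~\ref{lem:order}, any two vertices have fewer than $6\ell$ common neighbours. Hence
\[
\frac{n-6\ell}2\binom{\delta/2}2\le6\ell\binom{6\ell}2,\qquad\text{so}\qquad n=O(\ell+\ell^3/\delta^2)=O(\ell^{1.04}).
\]
Suppose that $v$ has degree less than $0.498\ell$, and $1$-gather its neighbours in $G-v$. By~\eqref{eq:robust}, each end of the current forest has at least $d$ neighbours in $G-v$ outside the forest. Since $\mu d>n$, the procedure never gets stuck. This contradicts Observation~\ref{obs:nbr}. So $\delta\ge0.498\ell$, and the displayed bound becomes $n=O(\ell)$.
\end{proof}

It remains to use the large matching to improve an optimal forest.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
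Suppose that the theorem fails for a large $\ell$, and let $G$ and $X$ be as above. The bipartite graph $G'=G-X$ has minimum degree at least $0.497\ell$ and a matching of size at least $1.49\ell$. Let $F$ be optimal in $G'$, let $f=\comp(F)$, and let $Y=V(G')\setminus V(F)$. By Lemma~\ref{lem:forest} we have $|F|<2\ell$ and $f=o(\ell)$. So $Y$ has at least $0.48\ell$ vertices on each side of the bipartition.

Put $\eta=10^{-6}$ and $q=\lfloor\eta\ell/100\rfloor$. Let $S$ be the set of vertices of $F$ with at least $\eta\ell$ neighbours in $Y$. The degrees of the vertices of $Y$ in $G'-S$ sum to at most $2\eta\ell^2+\lambda n\le3\eta\ell^2$. So all but at most $0.01\ell$ vertices of $Y$ have at least $0.496\ell$ neighbours in $S$. Call these vertices \emph{typical}. There are typical vertices on both sides, and hence $|S|\ge0.992\ell$.

We claim that no linear forest $F'$ in $G'$ satisfies all of the following:
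\begin{enumerate}[label=(\alph*)]
\item $\sum_{v\in V(F')\setminus S}(2-\deg_{F'}(v))\le2f$;
\item $\comp(F')\le5q$ and $|F'\cap Y|\le2q$;
\item $|F'|+\comp(F')\ge|F|+f+q$.
\end{enumerate}
Given such an $F'$, as long as possible join two ends that lie in $S$ and in different components through an unused common neighbour in $Y$. This preserves (a) and (c). By (b), every vertex of $S$ keeps at least $\eta\ell/2$ unused neighbours in $Y$. So when we stop, at most $2n/(\eta\ell)=O(1)$ components have an end in $S$. By (a), there are at most $f$ other components. By (c), the final forest has at least $|F|+q-O(1)$ vertices. As $\lambda=o(q)$, this contradicts the optimality of $F$ and proves the claim.

In particular, fewer than $q$ edges of $F$ have both ends in $S$, since deleting $q$ of them would give such an $F'$. So at least $2|S|-2f-2q\ge1.98\ell$ edges of $F$ have exactly one end in $S$. As $F$ has fewer than $2\ell$ edges, it has at most $0.02\ell$ other edges, and $|S|\le1.01\ell$.

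Say that a subpath of $F$ \emph{alternates} if each of its edges has exactly one end in $S$. A vertex is \emph{regular} if it is the centre of an alternating subpath with seven vertices. A vertex of $S$ is \emph{free} if it is the centre of an alternating subpath with five vertices. At most $0.12\ell+6f\le0.13\ell$ vertices of $F$ are not regular. Since $1.49-1.01-0.13-0.01>0.3$, our matching contains $q$ edges $a_ib_i$ whose ends are typical vertices of $Y$ or regular vertices of $F-S$.

Choose $2q$ distinct free vertices $s_i,s_i'$ such that $s_i$ is adjacent to $a_i$ and $s_i'$ to $b_i$. To do so, orient the paths of $F$ and give each $a_i$ or $b_i$ in $F$ its successor. The remaining choices can be made greedily, since a typical vertex has at least $0.36\ell$ free neighbours.

Delete from $F$ both $F$-neighbours of every $s_i$ and every $s_i'$. This deletes at most $4q$ vertices, including all those $a_i$ and $b_i$ that lie in $F$. Each deleted vertex lies outside $S$ and has two $F$-neighbours, both in $S$. So the number of vertices plus the number of components is unchanged, as are the degrees of the remaining vertices outside $S$. All the $s_i$ and $s_i'$ are now isolated. Adding the $q$ paths $s_ia_ib_is_i'$ gives a linear forest that satisfies (a)--(c), a contradiction.
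\end{proof}

\section{Paths of small cost}\label{sec:cheap}

We now prepare the proof of Lemma~\ref{lem:key}, so the results of Section~\ref{sec:main} are no longer available. Put $t=\lceil\ell^{5/6}\rceil$. A \emph{geodesic} is a shortest path between its ends. If a graph has a long cycle but no two disjoint ones, then all its long cycles lie in one component, which we call the \emph{main component}. The next lemma is our version of the separator argument of~\cite{GLSTY}.

\begin{lem}\label{lem:geodesic}
If $H$ has no two disjoint long cycles and $Q$ is a geodesic of $H$, then $\tau(H)\le\tau(H-Q)+t$.
\end{lem}

\begin{proof}
After deleting a minimum transversal of $H-Q$, we may assume that $Q$ is a transversal of $H$, and we must show that $\tau(H)\le t$. Suppose not, and let $s=\lfloor t/10\rfloor$. Choose an initial segment $U$ of $Q$ such that $H'=H-U$ has $\tau(H')=\tau(H)-3s>7s$. Let $T$ be a minimum transversal of $H'$.

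\emph{Step 1: a ladder with long rungs.} Suppose that a set $Y$ of fewer than $3s$ vertices separates $U$ from $T$ in $H$. The graph $H'-Y$ has a long cycle, so the main component of $H-Y$ meets $T$, and hence avoids $U$. Then $Y\cup T$ is a transversal of $H$ of size less than $\tau(H)$, which is impossible. So there are $3s$ disjoint $U$--$T$ paths. Order them by their first vertices along $Q$. Let $Q_1$ and $Q_2$ be the segments of $Q$ spanned by the first vertices of the first $s$ and the last $s$ paths, respectively. Let $X_1$ and $X_2$ be the corresponding sets of second vertices.

Let $Y\subseteq V(H')$ have size at most $s$, and let $K$ be the main component of $H'-Y$. Since $Y\cup(T\cap K)$ is a transversal of $H'$, at most $|Y|$ vertices of $T$ lie outside $K$. At most $|Y|$ of our paths meet $Y$. Therefore
\begin{equation}\label{eq:main}
|(X_1\cup X_2)\setminus K|\le2|Y|.
\end{equation}
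By~\eqref{eq:main} and Menger's theorem, $H'$ has at least $s/2$ disjoint $X_1$--$X_2$ paths. Each is attached by an edge to $Q_1$ and by an edge to $Q_2$, with all attachments distinct. Each has at least $s$ vertices, because $Q$ is a geodesic. By the Erd\H{o}s--Szekeres theorem, $h\ge\sqrt{s/2}$ of them are attached in the same order along $Q_1$ and $Q_2$, after reversing $Q_2$ if necessary. We call these $h$ paths \emph{rungs}.

\emph{Step 2: splitting the ladder.} Take a spanning tree $\mathcal T$ of the main component of $H'$ that contains all rungs, and mark the end in $X_1$ of each rung. Choose a vertex $u$ such that every component of $\mathcal T-u$ has at most $h/2$ marks. By~\eqref{eq:main}, some component of $H'-u$ has at least $h-2$ marks, and it is a union of components of $\mathcal T-u$. Start with the one among these that has the most marks, and add adjacent ones until there are at least $h/4$ marks. We obtain a connected set $K_1$ with between $h/4$ and $h/2$ marks. The set $K_2=V(\mathcal T)\setminus K_1$ is also connected.

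Each of $K_1$ and $K_2$ contains at least $h/4-1\ge2g$ whole rungs, where $g=\lfloor h/10\rfloor$. So we can choose $g$ rungs in one of the two sets that all precede $g$ rungs in the other. It now suffices to show the following: given $g$ rungs $L_1,\dots,L_g$, in this order, inside a connected set $K\subseteq V(H')$, there is a long cycle using only $K$ and the parts of $Q_1$ and $Q_2$ between $L_1$ and $L_g$. Indeed, applying this twice gives two disjoint long cycles.

\emph{Step 3: finding the cycle.} Take a spanning tree of $H'[K]$ containing $L_1,\dots,L_g$, and let $R$ be its path from $L_1$ to $L_g$. If $R$ meets some $L_j$, it does so in a subpath. Let $1=j_1<\dots<j_b=g$ be the indices that, when reached along $R$, exceed all indices reached before.

Suppose that $j_{i+1}-j_i\ge\sqrt g$ for some $i$. The part of $R$ between $L_{j_i}$ and $L_{j_{i+1}}$ avoids all $L_j$ with $j_i<j<j_{i+1}$. Zigzag through these rungs, using $Q_1$ and $Q_2$ alternately, and return along this part of $R$. The resulting cycle has at least $(\sqrt g-1)s$ vertices.

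Otherwise $b\ge\sqrt g$. Call $L_{j_1},\dots,L_{j_b}$ \emph{columns}, discarding the last one if necessary so that their number $b'$ is even. The path $R$ meets the columns in order. It splits each into a part on the side of $Q_1$, a middle part on $R$, and a part on the side of $Q_2$. Consider three cycles. The first contains columns $1$ and $b'$ and the segment of $Q_2$ between them. It returns along $Q_1$, except that for each pair of columns $(2,3),(4,5),\dots,(b'-2,b'-1)$ it follows one column to $R$, follows $R$ to the other, and follows that column back to $Q_1$. The second cycle is the same with $Q_1$ and $Q_2$ exchanged. The third follows $R$ from column $1$ to column $b'$, and returns through these two columns and $Q_1$. Together the three cycles cover all columns, so one has at least $(\sqrt g-1)s/3$ vertices.

In both cases the length is $\Omega(s^{5/4})=\Omega(\ell^{25/24})$, so the cycle is long.
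\end{proof}

We return to the smallest counterexample $G$. Deleting a vertex decreases $\tau$ by at most one, so $\tau(G)=\ell+1$. Every long cycle is a transversal, so $G$ has no cycle of length exactly $\ell$. Also, $G$ is $2$-connected. Indeed, two long cycles in different blocks would meet in a cutvertex $u$, and a long cycle of $G-u$ would connect them in $G-u$. So all long cycles lie in one block, which equals $G$ by minimality.

Define the \emph{cost} of a set $U\subseteq V(G)$ by
\[
c(U)=\ell+1-\tau(G-U).
\]
Adding a vertex to $U$ increases its cost by $0$ or $1$. By Lemma~\ref{lem:geodesic}, adding a geodesic of $G-U$ increases it by at most $t$. A set $L\subseteq U$ is \emph{linked out of $U$} if there are $|L|$ disjoint paths from $L$ to some long cycle of $G-U$, each meeting $U$ only in its first vertex.

\begin{obs}\label{obs:link}
If $U\subseteq U'$ and $c(U')\le\ell$, then $U'\setminus U$ contains a set of $c(U')-c(U)$ vertices that is linked out of $U'$.
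\end{obs}

\begin{proof}
Let $D$ be a long cycle of $G-U'$, and let $Y$ separate $U'\setminus U$ from $D$ in $G-U$. Every long cycle meets $D$, so $Y$ together with a transversal of $G-U'$ is a transversal of $G-U$. Hence $|Y|\ge c(U')-c(U)$, and Menger's theorem applies.
\end{proof}

\begin{lem}\label{lem:pair}
Let $x,y,z,z'\in U$ be distinct. If there are two disjoint paths from $\{x,y\}$ to $\{z,z'\}$ with interiors outside $U$, then there are two such paths whose addition to $U$ increases the cost by at most $2t$.
\end{lem}

\begin{proof}
Let $P$ be a shortest path between the two pairs in $H=G-(U\setminus\{x,y,z,z'\})$. Then $c(U\cup P)\le c(U)+t$. If $G-U-P$ has no long cycle, any two paths will do. Otherwise contract its main component $K$ to a single vertex of $H$. This vertex does not separate the pairs, as $P$ avoids it. No other vertex separates them either, as it would also do so in $H$. So the contracted graph has two disjoint paths between the pairs. If one of them uses the new vertex, replace that vertex by a suitable geodesic of $K$. Since $\tau(K)=\tau(G-U-P)$, Lemma~\ref{lem:geodesic} applied to $K$ gives the result.
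\end{proof}

A triple $(U,x,y)$ is \emph{open} if $x\ne y$ and $\{x,y\}$ is linked out of $U$. A \emph{closing path} for it is an $x$--$y$ path whose interior is nonempty and lies outside $U$.

\begin{lem}\label{lem:open}
Let $(U,x,y)$ be open.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a closing path $M$ with $c(U\cup M)\le c(U)+t$.
\item For each integer $j$ with $c(U)\le j\le\ell$, there is a path $E$ from $x$ to some vertex $x'$ such that $E\cap U=\{x\}$, $c(U\cup E)=j$ and $(U\cup E,x',y)$ is open.
\item If $c(U)\le\ell-t$, then every $x$--$y$ path in $G[U]$ has at most $c(U)+t$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), join neighbours of $x$ and $y$ in the main component of $G-U$ by a geodesic.

For (ii), it suffices to show that if $c(U)<\ell$, then $x$ has a neighbour $x'\notin U$ such that $(U\cup\{x'\},x',y)$ is open. Let $P_x$ and $P_y$ be disjoint paths to a long cycle $D$ that witness openness, and let $x'$ be the second vertex of $P_x$. If $x'\notin D$ we are done. Otherwise let $D'$ be a long cycle of $G-U-x'$. By Menger's theorem we are done unless some vertex $u$ separates $\{x',y\}$ from $D'$ in $G-(U\setminus\{y\})$. We have $u\ne x'$, since $P_y\cup(D-x')$ is connected and meets $D'$. But $G-U-u$ has a long cycle, and this cycle meets both $D-u$ and $D'-u$. So $u$ does not separate $x'$ from $D'$, a contradiction.

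For (iii), let $R$ be such a path. Apply (ii) with $j=\ell-t$, and then (i). This extends $R$ to a cycle with at least $|R|+\ell-t-c(U)$ vertices and with cost at most $\ell$. This cycle is disjoint from some long cycle, so it has fewer than $\ell$ vertices.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

All three parts of Lemma~\ref{lem:key} will follow from the next statement.

\begin{lem}\label{lem:complete}
Let $(U_0,x_0,y_0)$ be open, and let $R_0$ be an $x_0$--$y_0$ path in $G[U_0]$. Suppose that $c(U_0)\le0.9999\ell$ and $c(U_0)\le|R_0|+2t$. Then some cycle of length $\ell+1$ contains $R_0$ and no other vertex of $U_0$.
\end{lem}

\begin{proof}
A \emph{scaffold} consists of an open triple $(U,x,y)$ with $U\supseteq U_0$ and $c(U)\le\ell-t$, and of positive integers $N$ and $\sigma$, called its \emph{size} and \emph{range}, with the following property. For every integer $j\in[N-\sigma,N]$, there is an $x$--$y$ path in $G[U]$ with $j$ or $j+1$ vertices that contains $R_0$ and no other vertex of $U_0$. The \emph{deficit} of the scaffold is $c(U)-N$. By Lemma~\ref{lem:open}(iii), every scaffold has deficit at least $-t$. The given triple is a scaffold with size $|R_0|$, range $1$ and deficit at most $2t$.

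\emph{Step 1: long closing paths reduce the deficit.} Let $M$ be a closing path for a scaffold $(U,x,y)$, and put
\[
\Delta(M)=c(U\cup M)-c(U),\qquad \xi(M)=|M^\circ|-\Delta(M)\ge0 .
\]
Suppose that $\Delta(M)\ge3$ and $c(U\cup M)\le\ell-t$. We claim that there is a scaffold on $U\cup M$ with the same range whose deficit is smaller by at least $\xi(M)/2$.

By Observation~\ref{obs:link}, some set of $\Delta(M)$ vertices of $M^\circ$ is linked out of $U\cup M$. Two consecutive ones, say $a$ and $b$, have at most $\xi(M)/2$ vertices between them on $M$. Add $M$ to each path of the scaffold, and remove the part of $M$ between $a$ and $b$. Each path gains the same number of vertices, which is at least $\Delta(M)+\xi(M)/2$. So $(U\cup M,a,b)$ is the required scaffold.

\emph{Step 2: doubling the range.} Let $\beta=\ell^{0.95}$, and define the \emph{potential} of a scaffold as
\[
\Psi=c(U)-N+\frac t\beta\bigl(c(U)-c(U_0)\bigr).
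\]
We show by induction that for $0\le i\le\lceil0.9\log_2\ell\rceil$ there is a scaffold with range $2^i$ and $\Psi\le(25i+2)t$. The case $i=0$ was noted above. Observe that such a scaffold has deficit at most $w:=25t\log_2\ell$. Since its deficit is at least $-t$, it also satisfies
\begin{equation}\label{eq:room}
c(U)\le c(U_0)+O(\beta\log\ell)\le0.9999\ell+o(\ell).
\end{equation}

For the induction step, choose a scaffold $(U,x,y)$ with range $\sigma=2^i$ and minimum potential, and let $N$ be its size. By Step 1, \eqref{eq:room} and minimality, every closing path $M$ with $3\le\Delta(M)\le\beta$ has $\xi(M)\le2t$. By Observation~\ref{obs:link}, all but at most $2t$ internal vertices of such a path form a set that is linked out of $U\cup M$.

By Lemma~\ref{lem:open}(ii) and (i), there is a closing path $M_1$ with $\Delta_1:=\Delta(M_1)\in[15t,16t]$. So $M_1$ has an edge $ab$ such that $(U\cup M_1,a,b)$ is open, with more than $2t$ vertices of $M_1^\circ$ on each side of this edge. In the same way, this new triple has a closing path $M_2$ that increases the cost by some $\Delta_2\in[\sigma+5t,\sigma+6t]$. Let $Z$ be the cycle $M_2+ab$, and let $M$ be obtained from $M_1$ by replacing $ab$ with $M_2$. Then $\Delta(M)=\Delta_1+\Delta_2\le\beta$, so $\xi(M)\le2t$. As $|M_1^\circ|\ge\Delta_1$, we get
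\[
\sigma+5t\le|Z|\le\Delta_2+2t+2.
\]

Let $L\subseteq M^\circ$ be linked out of $U\cup M$ and omit at most $2t$ vertices of $M^\circ$. Choose $\theta\in\{\sigma,\sigma+1\}$ with the same parity as $|Z|$. There are $|Z|>4t$ pairs of vertices that split $Z$ into two arcs whose lengths differ by $\theta$, and each vertex is in two such pairs. So one such pair $z,z'$ lies in $L$. Let $p$ be the last vertex of $L$ on $M$ before $Z$, and let $p'$ be the first one after $Z$.

Consider the four disjoint paths from $p,p',z,z'$ to a long cycle. Whatever the cyclic order of their ends, two disjoint arcs of that cycle combine them into two disjoint paths from $\{p,p'\}$ to $\{z,z'\}$ with interiors outside $U\cup M$. By Lemma~\ref{lem:pair}, there are such paths $P$ and $P'$ for which $U'=U\cup M\cup P\cup P'$ satisfies
\[
c(U')\le c(U)+\Delta_1+\Delta_2+2t\le c(U)+\sigma+24t.
\]
Say that $P$ joins $p$ to $z$. Let $A$ be the $x$--$z$ path that follows $M$ and then $P$, and let $A'$ be the $y$--$z'$ path that follows $M$ and then $P'$. At most $|Z|+4t\le\Delta_2+6t+2$ vertices of $U'\setminus U$ are internal to neither $A$ nor $A'$. By Observation~\ref{obs:link}, some set of $\Delta_1+\Delta_2$ vertices of $U'\setminus U$ is linked out of $U'$. So one of $A$ and $A'$ has two internal vertices $a',b'$ such that $(U',a',b')$ is open.

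Each path of the old scaffold forms a cycle with $A$, $A'$ and either $z$--$z'$ arc of $Z$. Remove the part of $A$ or $A'$ between $a'$ and $b'$. If we use the longer arc, the path has gained a fixed number $\kappa\ge\theta\ge\sigma$ of vertices. If we use the shorter arc, it has gained $\kappa-\theta$. Since $\theta\le\sigma+1$, this makes $(U',a',b')$ a scaffold with size $N+\kappa$ and range $\sigma+\theta$, and hence also with range $2\sigma$. The deficit has grown by at most $24t$, and the potential by at most $25t$. This completes the induction.

\emph{Step 3: closing the cycle.} Let $(U,x,y)$ be the last scaffold from Step 2, so its range $\sigma$ is at least $\ell^{0.9}$. By Lemma~\ref{lem:open}(ii), there is a path $E$ from $x$ to some $x'$ such that $U'=U\cup E$ has cost $\ell-4t$ and $(U',x',y)$ is open. This is a scaffold with range $\sigma$ and size $N'=N+|E|-1$, and its deficit lies in $[-t,w]$. Hence $\alpha:=\ell-N'$ lies in $[3t,4t+w]$.

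The triple $(U',x',y)$ has a closing path with at least $\ell/2$ internal vertices, which uses the longer arc of a long cycle. Let $M=v_0v_1\dots v_{h+1}$ be a shortest closing path with $h\ge\alpha$ internal vertices. We claim that $h=O(w)$.

Let $z=v_{\lfloor h/2\rfloor}$, and let $z'$ be the next vertex of $M$. Lemma~\ref{lem:pair}, applied to $U'\cup\{z,z'\}$, gives a closing path $M'$ through the edge $zz'$ with $c(U'\cup M')\le c(U')+2t+2$. Step 1 applies to the closing path $E\cup M'$ of $(U,x,y)$. Since no deficit is below $-t$, we obtain
\[
|M'^\circ|-2t-2\le\xi(E\cup M')\le2(w+t).
\]
So $M'$ has length $O(w)$.

On the other hand, put $\varphi(v_i)=\min\{i,h+1-i\}$. Suppose that a subpath of $M'$ joins $v_i$ to $v_j$ and has no internal vertex on $M$, and that $\varphi(v_i)>\alpha$. Then its length is at least $|i-j|$, as otherwise it would give a closing path shorter than $M$ that still has at least $\alpha$ internal vertices. Follow $M'$ from $z$ until it first reaches a vertex of $M$ with $\varphi\le\alpha$. By what we just saw, this takes at least $\lfloor h/2\rfloor-\alpha$ steps. Hence $h=O(w)$, as claimed.

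In particular $0\le h-\alpha\le\sigma$, so $\ell-h\in[N'-\sigma,N']$. The scaffold $(U',x',y)$ therefore has a path with $\ell-h$ or $\ell-h+1$ vertices. Together with $M$ it forms a cycle of length $\ell$ or $\ell+1$, and $G$ has no cycle of length $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $R$ is contained in a cycle $C$ of length $\ell+1$, then $C-R$ is a transversal of $G-R$. Therefore
\begin{equation}\label{eq:full}
c(R)=|R|\quad\text{whenever $R$ is contained in a cycle of length $\ell+1$.}
\end{equation}
Call a linear forest $Q$ \emph{cheap} if $c(Q)+t\comp(Q)\le0.9999\ell$. As $t\ell^{1/7}=o(\ell)$, every small linear forest is cheap.

\emph{Proof of (i).} We show that $G-Q$ is connected for every cheap $Q$. Otherwise choose a counterexample with the fewest components, and subject to this with the fewest vertices. Let $K$ be the main component of $G-Q$, and let $J$ be another component. For every end $v$ of $Q$, the graph $G-(Q-v)$ is connected, so $v$ has neighbours in both $K$ and $J$. If $Q$ had two components, joining them through a geodesic of $K$ would give a cheap counterexample with fewer components. So $Q$ is a path, and it has two distinct ends because $G$ is $2$-connected. Join its ends through $J$ to obtain a cycle $Z$.

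Let $L$ be a largest set that is linked out of $V(Q)$. Then $|L|\ge2$ by $2$-connectivity, and $|L|\ge c(Q)$ by Observation~\ref{obs:link}. Let $a$ and $b$ be consecutive vertices of $L$ on $Q$, and let $R$ be the $a$--$b$ arc of $Z$ that passes through $J$. The paths linking $L$ lie in $K$ apart from their first vertices, so $(V(R),a,b)$ is open. Since $R$ contains $L$ and a vertex of $J$,
\[
c(R)\le c(Q\cup J)=c(Q)\le|L|<|R|.
\]
By Lemma~\ref{lem:complete}, $R$ lies on a cycle of length $\ell+1$. This contradicts~\eqref{eq:full}.

We record a consequence. \emph{If $x,y\in U$ are distinct, $c(U)\le0.9995\ell$, and $U\setminus\{x,y\}$ is the vertex set of at most two disjoint paths, then $(U,x,y)$ is open.} Otherwise, by Menger's theorem, some vertex $u$ separates $\{x,y\}$ from a long cycle of $G-U$ in $G-(U\setminus\{x,y\})$. Then $(U\setminus\{x,y\})\cup\{u\}$ is the vertex set of a cheap linear forest whose deletion disconnects $G$.

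\emph{Proof of (ii).} Let $Q$ be small. We may assume that $|Q|\ge2$. By the proof of (i), the complement of a cheap linear forest is connected and contains a neighbour of each of its ends. So we can repeatedly join two components through a geodesic of the complement, and the forest stays cheap. We arrive at a path $R\supseteq Q$ with $c(R)\le0.999\ell+o(\ell)$. With its two ends, $V(R)$ forms an open triple, and Lemma~\ref{lem:complete} applies.

\emph{Proof of (iii).} A geodesic of $G$ with $t+1$ vertices would have cost $t+1$ by (ii) and~\eqref{eq:full}, contrary to Lemma~\ref{lem:geodesic}. So $G$ has diameter less than $t$. If $G$ is not bipartite, it therefore has an odd cycle $Z$ with $|Z|\le2t$. Choose $x,y\in Z$ that split $Z$ into two arcs whose lengths differ by one. The triple $(V(Z),x,y)$ is open. By Lemma~\ref{lem:complete}, some cycle of length $\ell+1$ contains the longer arc and no other vertex of $Z$. Replacing the longer arc by the shorter one gives a cycle of length $\ell$, a contradiction.
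\end{proof}

\section{Further remarks}

We have proved Conjecture~\ref{conj} for all sufficiently large $\ell$. Together with the bound of Ma and Zu~\cite{MZu} for the remaining values, this shows that $\tau(G)\le\ell+O(1)$ for all $\ell\ge3$ and all graphs $G$ without two disjoint long cycles. We made no attempt to optimise $\ell_0$, and the value implicit in our proof is very large. The cases $6\le\ell<\ell_0$ will probably need different ideas.

Lemma~\ref{lem:geodesic} holds in every graph without two disjoint long cycles, and its proof works with $t=O(\ell^{4/5})$. It would be interesting to know the best possible exponent.

Finally, consider graphs without $k$ disjoint long cycles. The complete graph $K_{k\ell-1}$ shows that $(k-1)\ell$ vertices may be needed to meet all long cycles. Is this bound exact whenever $\ell$ is sufficiently large in terms of $k$? Some such assumption is necessary, because of the term $k\log k$ in~\cite{MNSW}. Our proof does not extend directly, as it relies throughout on every long cycle being a transversal.

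\end{document}
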